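# Fair Division beyond NP: The Complexity of Competitive Equilibria and Maximin Shares

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instance of fair division with indivisible goods need not admit a competitive equilibrium from equal incomes (CEEI) or a maximin share (MMS) allocation. Bouveret and Lemaître asked for the complexity of the two existence problems under additive valuations. Both criteria compare an agent's bundle with the optimum of an NP-hard problem, so a reduction has to control optimal solutions. We construct one valuation whose equal-value partitions are the solutions of a given constraint system, and we let each agent perturb it slightly.

We prove that CEEI existence is $\Sigma_2^p$-complete and that MMS existence is $\Delta_2^p$-complete, both for every fixed number $n\ge3$ of agents. With values in unary and $n$ part of the input, MMS existence is $\Theta_2^p$-complete, even with only two distinct valuations. The MMS results hold for goods and for chores.

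## 1 Introduction

The allocation of indivisible goods is a central topic of algorithmic economics, with applications such as course assignment and the division of estates. Two of its main fairness criteria appear together in the work of Budish [5]. For $n$ agents with additive valuations $v_1,\dots,v_n$ on a set $G$ of goods, an allocation $(A_1,\dots,A_n)$ gives every agent her *maximin share* if
$$v_i(A_i)\ \ge\ \max_{(X_1,\dots,X_n)}\ \min_j\, v_i(X_j)\qquad\text{for all } i,$$
where the maximum ranges over all partitions of $G$. It forms a *competitive equilibrium from equal incomes* with prices $p$ if
$$A_i\in\arg\max\{v_i(S): S\subseteq G,\ p(S)\le1\}\qquad\text{for all } i.$$

Each criterion contains an optimization problem of its own: number partitioning in the first case and knapsack in the second. Neither criterion can always be met. Bouveret and Lemaître [3] left open how hard it is to decide whether it can.

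**Complexity of competitive equilibria.** Deng, Papadimitriou, and Safra [8] proved NP-hardness of equilibrium existence in exchange markets with indivisible goods. For CEEI with additive valuations, NP-hardness is due to Aziz [1] and to Brânzei, Hosseini, and Miltersen [4], who also showed that verifying an equilibrium is coNP-hard. Babaioff, Nisan, and Talgam-Cohen [2] studied two-agent markets. We know of no earlier proof that CEEI existence is hard for a class above the first level of the polynomial hierarchy. Such results are known for other criteria, namely envy-freeness combined with Pareto optimality [7] or with maximum welfare [6].

**Complexity of maximin shares.** Kurokawa, Procaccia, and Wang [14] showed that MMS allocations may fail to exist for three agents. Feige, Sapir, and Tauber [9] gave smaller examples. Lonc and Truszczyński [15] placed the existence problem in $\Delta_2^p$. Greco and Scarcello [11] proved that *computing* MMS allocations is complete for the corresponding function class when bundles must be connected in a graph. We also recall, but could not verify, a 2026 preprint of Gupta and Seetharaman proving $\mathrm{D}^p$-hardness for additive valuations and $\Delta_2^p$-completeness for the larger class of 2-additive valuations. Our proofs do not depend on it.

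**Embedding optimal solutions.** Our method comes from the work of Grüne, Orlin, and Wulf [12] on min-max regret. They first embed the satisfying assignments of a formula into the *optimal* solutions of a nominal problem with weights $w$. They then pass to costs $Mw+h$. The large term confines all players to these optimal solutions, and the small term $h$ carries a second-level problem. A large common valuation with small individual perturbations also underlies the counterexamples in [14, 9].

Fair division needs a more detailed embedding than the one in [12]. We must prescribe which of the $n$ bundles receives each element. For equilibria, we must also control single bundles that belong to no optimal partition, because an agent may demand them.

### Contributions

We give such an embedding (Lemma 6) and use it to answer both questions.

> For every fixed number $n\ge3$ of agents with additive valuations, CEEI existence is $\Sigma_2^p$-complete and MMS existence is $\Delta_2^p$-complete.

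The table shows the resulting classification. The bold entries are our results. The others are known or follow from known arguments, and we include their short proofs.

| | $n=2$ | fixed $n\ge3$, or $n$ in the input | $n$ in the input, unary values |
|---|---|---|---|
| CEEI | NP-complete | **$\Sigma_2^p$-complete** | NP-complete |
| MMS, goods or chores | always exists | **$\Delta_2^p$-complete** | **$\Theta_2^p$-complete** |

Unless the polynomial hierarchy collapses, polynomially many calls to an integer programming solver therefore suffice to decide MMS existence but not CEEI existence. Under the same assumption, neither problem reduces in polynomial time to the feasibility of a single integer program.

### Paper Organization

Section 2 fixes notation and the source problems. Section 3 develops the embedding. Section 4 defines the two existence problems and proves the upper bounds. Section 5 treats competitive equilibria. Sections 6 and 7 treat maximin shares with binary and unary values, and Section 8 concludes.

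## 2 Preliminaries

**Complexity.** We write $\Sigma_2^p=\mathrm{NP}^{\mathrm{NP}}$ and $\Delta_2^p=\mathrm{P}^{\mathrm{NP}}$. The class $\Theta_2^p$ is the restriction of $\Delta_2^p$ to logarithmically many oracle queries. All reductions are polynomial-time many-one reductions.

**Fact 1** ([16, 18]). *Given a CNF formula $\varphi(U,Y)$, it is $\Sigma_2^p$-complete to decide whether some assignment $u$ of $U$ makes $\varphi(u,Y)$ unsatisfiable.*

**Fact 2** ([13, 17]). *It is $\Delta_2^p$-complete to decide whether a Boolean formula has a satisfying assignment and the largest one, read as a binary number, is odd. It is $\Theta_2^p$-complete to decide whether the clique number of a graph is odd.*

A *nondeterministic circuit* accepts an input if some setting of its auxiliary inputs makes it output 1. An instance of EVEN-MAX consists of an integer $C$ and a nondeterministic circuit that accepts a set $R\subseteq\{1,\dots,C-1\}$ with $1\in R$. The question is whether $r^*:=\max R$ is even.

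**Lemma 3.** *EVEN-MAX is $\Delta_2^p$-hard if $C$ is given in binary, and $\Theta_2^p$-hard if $C$ is given in unary.*

*Proof.* Apply Fact 2. Let $R$ consist of $1$ and all numbers $x+1$, where $x$ ranges over the satisfying assignments or over the sizes of cliques, respectively. ∎

We put $R_0:=\{0\}\cup\{r\in R: r\text{ even}\}$. All elements of $R_0$ are at most $r^*$, and the instance is a yes-instance if and only if $r^*\in R_0$.

**Boolean formulas.** We use the following standard form of the Cook–Levin theorem. To obtain it, introduce a variable for each gate, then give each occurrence of a variable its own copy and tie the copies to the original by a cycle of implications.

**Fact 4.** *From a nondeterministic circuit with inputs $Z$ one can compute in polynomial time a CNF formula whose satisfying assignments, restricted to $Z$, are exactly the accepted inputs. Every clause has one to three literals, and every variable occurs in at most three clauses.*

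**Sets and functions.** We write $[n]=\{1,\dots,n\}$ and $w(S)=\sum_{g\in S}w(g)$, also for vector-valued $w$. Partitions are ordered and may have empty parts.

## 3 Framework

We first describe solutions in a form that can be distributed over bundles. We then encode this description in one weight function.

### 3.1 Choice Systems

**Definition 5 (Choice system).** A *choice system* consists of pairwise disjoint nonempty *groups* of *options* and a set of *conflicts*. A conflict is a set of two options from different groups. A *solution* is a set that contains exactly one option from each group and includes no conflict.

The choice system of a CNF formula has a group $\{x^0,x^1\}$ for each variable $x$ and a group $\{(c,\ell):\ell\in c\}$ for each clause $c$. The options $(c,\ell)$ and $x^b$ are in conflict if $x=b$ falsifies the literal $\ell$. Restricted to the variable groups, the solutions are exactly the satisfying assignments.

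**Owners.** Let $n\ge2$, and assign to each group an *owner* in $[n-1]$. The *load* of $j$ is the number of groups owned by $j$ plus the number of conflicts that meet these groups. We denote the maximum load by $\Lambda$. A *local choice* for $j$ is a set that consists of one option from each group owned by $j$ and includes no conflict.

**Goods and bundles.** The set $G$ of goods consists of all options, all conflicts, and $n$ *anchors* $a_1,\dots,a_n$. For a set $P$ of options, let $\operatorname{cl}(P)$ consist of $P$ and all conflicts that meet $P$.

A solution $P$ splits into local choices $P_1,\dots,P_{n-1}$. It defines the partition $X(P)$ by
$$X_j(P):=\{a_j\}\cup\operatorname{cl}(P_j)\quad(j<n),\qquad X_n(P):=G\setminus\bigcup_{j<n}X_j(P).$$
The first $n-1$ bundles are disjoint, because a conflict lying in two of them would be included in $P$. We call $X_n(P)$ the *remainder*.

### 3.2 Embedding into Balanced Partitions

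If $w(G)=nW$, then every partition into $n$ bundles has a bundle of weight at most $W$. Partitions that attain this bound are therefore optimal, as in the Bound Lemma of [12]. The next lemma makes them correspond to the solutions of a choice system. It uses positional encoding in the manner of the classical partition reductions [10].

**Lemma 6 (Embedding Lemma).** *Given a choice system with owners in $[n-1]$, one can compute in polynomial time weights $w:G\to\mathbb Z_{>0}$ and an integer $W\le|G|^{O(\Lambda)}$ such that $w(G)=nW$ and the following holds. Call a set of goods* balanced *if its weight is $W$.*

1. *Every balanced set contains exactly one anchor. For $j<n$, the balanced sets containing $a_j$ are exactly the sets $\{a_j\}\cup\operatorname{cl}(P)$ with $P$ a local choice for $j$.*
2. *Up to the order of the bundles, the partitions of $G$ into $n$ balanced sets are exactly the partitions $X(P)$ with $P$ a solution.*

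*Proof.* **Construction.** Color the groups with $\Lambda$ colors so that groups with the same owner get different colors. Color the conflicts with $2\Lambda$ further colors so that two conflicts get different colors whenever they meet groups with a common owner. A greedy coloring achieves this, since each conflict involves at most two owners. Give every group and every conflict $t$ a distinct number $\iota(t)\in[|G|]$.

We use integer vectors with coordinates $0,\dots,d$, where $d=9\Lambda$. Each color has a block of three coordinates. The blocks of the conflict colors come first, followed by those of the group colors. Let $e$ be the unit vector of the last coordinate $d$.

Let $\tau(t)$ have the entries $(1,\iota(t),\iota(t)^2)$ in the block of the color of $t$, and zeros elsewhere. Define
$$\begin{aligned}
\lambda(f)&:=\tau(f) &&\text{for a conflict } f,\\
\lambda(o)&:=\tau(O)-\textstyle\sum_{f\ni o}\tau(f) &&\text{for an option } o \text{ of the group } O,\\
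\lambda(a_j)&:=e-\textstyle\sum_{O\text{ owned by }j}\tau(O) &&\text{for } j<n,\\
\lambda(a_n)&:=ne-\lambda(G\setminus\{a_n\}).
\end{aligned}$$
Put $B:=2+\sum_g\|\lambda(g)\|_1$, which is polynomial in $|G|$. Finally, set
$$w(g):=\sum_{k=0}^d\lambda(g)_kB^k,\qquad W:=B^d.$$
Since $\lambda(G)=ne$, we have $w(G)=nW$.

**Digits.** If a nonzero integer vector has entries of absolute value at most $B-1$, then its value in base $B$ has the sign of its last nonzero entry. The last nonzero entry of every $\lambda(g)$ is positive, so $w(g)>0$. Applying the same observation to $\lambda(S)-e$ shows that $S$ is balanced if and only if $\lambda(S)=e$.

We need one property of $\tau$. Let $t,t_1,\dots,t_q$ have the same color, with repetitions allowed, and let $k\ge0$. Then
$$\tau(t_1)+\dots+\tau(t_q)=k\,\tau(t)\quad\Longrightarrow\quad q=k\ \text{ and }\ t_1=\dots=t_q=t.\tag{1}$$
Indeed, the first entry of the block gives $q=k$, and the three entries together give $\sum_s(\iota(t_s)-\iota(t))^2=0$.

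**Statement 1.** Let $\lambda(S)=e$. The last coordinate is $1$ on anchors and $0$ on all other goods, so $S$ contains exactly one anchor. Suppose it is $a_j$ with $j<n$, and let $P$ be the set of options in $S$.

Fix a group color. If $j$ owns a group $O$ of this color, then the options in $P$ contribute $\tau(O)$ to the block. Otherwise they contribute zero. By (1), $P$ consists of exactly one option from each group owned by $j$.

Now fix a conflict color. At most one conflict $f$ of this color meets a group owned by $j$. If there is none, the block shows that $S$ contains no conflict of this color. Otherwise, the conflicts of this color in $S$ contribute $|f\cap P|\,\tau(f)$. By (1), there are $|f\cap P|$ of them, and all equal $f$. As $S$ is a set, $|f\cap P|\le1$, and $f\in S$ if and only if $f$ meets $P$.

Thus $P$ is a local choice and $S=\{a_j\}\cup\operatorname{cl}(P)$. Conversely, the definition of $\lambda$ shows that every such set has vector $e$.

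**Statement 2.** Order a partition into balanced sets so that $a_j\in X_j$. By Statement 1, $X_j=\{a_j\}\cup\operatorname{cl}(P_j)$ for $j<n$, with $P_j$ a local choice. A conflict joining $P_j$ and $P_{j'}$ would lie in both $X_j$ and $X_{j'}$. Hence $P=\bigcup_jP_j$ is a solution, and the partition is $X(P)$.

Conversely, for a solution $P$ the first $n-1$ bundles of $X(P)$ are balanced. The remainder then has weight $nW-(n-1)W=W$. ∎

## 4 Fair Division Problems with Additive Valuations

An instance lists a valuation $v_i:G\to\mathbb Z_{\ge0}$ for each agent $i\in[n]$. Values are in binary unless stated otherwise. An *allocation* is a partition $(A_1,\dots,A_n)$ of $G$ in which agent $i$ receives $A_i$.

**Definition 7 (CEEI-EXISTENCE).** A *CEEI* consists of an allocation and prices $p:G\to\mathbb R_{\ge0}$ such that, for every agent $i$, we have $p(A_i)\le1$, and $p(S)>1$ whenever $v_i(S)>v_i(A_i)$. The question is whether a CEEI exists.

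Every CEEI is *envy-free*: since $p(A_j)\le1$, we have $v_i(A_i)\ge v_i(A_j)$ for all $i,j$. It is therefore also *proportional*, that is, $v_i(A_i)\ge v_i(G)/n$.

**Definition 8 (MMS-EXISTENCE).** The *share* of agent $i$ is $\max_X\min_jv_i(X_j)$, where $X$ ranges over the partitions into $n$ bundles. The question is whether some allocation gives every agent at least her share. In the version for *chores*, agent $i$ has nonnegative costs $c_i$ and share $\min_X\max_jc_i(X_j)$, and $c_i(A_i)$ must be at most this share.

For two agents an MMS allocation always exists: one agent proposes her optimal partition and the other chooses a bundle.

**Lemma 9.** *CEEI-EXISTENCE is in $\Sigma_2^p$. With unary values it is in NP.*

*Proof.* Fix an allocation. Consider the linear program that maximizes $\varepsilon\in[0,1]$ subject to $p\ge0$, to $p(A_i)\le1$ for all $i$, and to $p(S)\ge1+\varepsilon$ for all $S$ that some agent strictly prefers to her bundle. Equilibrium prices exist if and only if the program has a solution with $\varepsilon>0$.

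The feasible region is bounded and all coefficients lie in $\{0,\pm1\}$. By Cramer's rule, an optimal vertex has polynomial encoding length. We can therefore guess the allocation and the prices, and then check all pairs $(i,S)$ universally.

With unary values, the knapsack dynamic program computes the cheapest set of each total value in polynomial time. This replaces the universal check. ∎

**Lemma 10.** *For goods and for chores, MMS-EXISTENCE is in $\Delta_2^p$. With unary values it is in $\Theta_2^p$.*

*Proof.* Consider goods. Whether the shares sum to at least $s$ is an NP question, certified by one partition per agent. Binary search finds the sum $s^*$ with $O(\log(2+\sum_iv_i(G)))$ queries.

A final query asks for one partition per agent, with minimum values $t_1,\dots,t_n$ summing to $s^*$, and for an allocation with $v_i(A_i)\ge t_i$ for all $i$. Each $t_i$ is at most the share of $i$, so the condition on the sum forces equality. For chores, exchange minima with maxima and reverse the inequalities. ∎

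## 5 The Complexity of Competitive Equilibria

**Theorem 11.** *For every fixed $n\ge3$, CEEI-EXISTENCE is $\Sigma_2^p$-complete. This holds even if there are only two distinct valuations and they differ on only two goods.*

The idea is that envy-freeness forces a balanced partition, and the second bundle of this partition fixes an assignment $u$. A satisfying assignment of $\varphi(u,Y)$ would allow two other bundles to be redivided into two sets, each strictly preferred by some agent. These two sets cannot both be too expensive. If there is no such assignment, a surcharge on the goods of the second bundle yields equilibrium prices.

*Proof.* Containment follows from Lemma 9. For hardness, let $\varphi(U,Y)$ be an instance of the problem in Fact 1.

**Construction.** As in [12], we pad the formula: we add the literal $\neg z$ to every clause, for a new variable $z$. The padded formula is satisfied whenever $z=0$, and it agrees with $\varphi$ when $z=1$.

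Take the choice system of the padded formula. The groups of the variables in $U$ have owner $2$, and all other groups have owner $1$. Let $G,w,W$ be given by Lemma 6. Define $h(z^1):=1$, $h(a_n):=-1$, and $h(g):=0$ for all other goods. The valuations are
$$v_1=v_2:=2w+h,\qquad v_3=\dots=v_n:=2w-h.$$
All values are positive, and $v_i(G)=2nW$. Since $|h(S)|\le1$ for every $S$,
$$v_i(S)\ge2W\quad\Longrightarrow\quad w(S)\ge W.\tag{2}$$

Consider the partition $X(P)$ of a solution $P$. If $P$ sets $z=0$, then the good $z^1$ lies in the remainder, so $h$ vanishes on every bundle. If $P$ sets $z=1$, then $h$ is $1$ on $X_1(P)$, $-1$ on $X_n(P)$, and $0$ on the other bundles.

**Correctness.** We prove three claims.

**Claim 12.** *The bundles of every CEEI are those of $X(P)$ for a solution $P$ with $z=0$.*

*Proof.* By proportionality and (2), every bundle has weight at least $W$. Hence all bundles are balanced, and Lemma 6 gives a solution $P$. If $P$ set $z=1$, then agents 1 and 2 would both strictly prefer $X_1(P)$ to every other bundle. One of them would be envious. ◁

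**Claim 13.** *If a CEEI exists, then $\varphi(u,Y)$ is unsatisfiable for some $u$.*

*Proof.* Let $p$ be the prices, let $P$ be the solution from Claim 12, and let $u$ be its assignment to $U$. Every agent has value $2W$ for her bundle.

Suppose that $\varphi(u,Y)$ is satisfiable. Then there is a solution $P'$ with the same $u$ and with $z=1$. The bundles with indices $2,\dots,n-1$ depend only on $u$, so
$$X_1(P')\cup X_n(P')=X_1(P)\cup X_n(P).$$
We have $v_1(X_1(P'))=2W+1$ and $v_3(X_n(P'))=2W+1$. Thus the two disjoint sets on the left cost more than $1$ each. The two sets on the right are allocated and cost at most $1$ each, a contradiction. ◁

**Claim 14.** *If $\varphi(u,Y)$ is unsatisfiable for some $u$, then a CEEI exists.*

*Proof.* Choose a solution $P$ with this $u$ and with $z=0$. Give $X_j:=X_j(P)$ to agent $j$, who values it at $2W$. Define
$$\pi(g):=-h(g)+2\,[g\in X_2]-2|X_2|\,[g=a_2],$$
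where the brackets denote indicator values. Let $K:=1+\sum_g|\pi(g)|$, and set
$$p:=\frac{Kw+\pi}{KW}.$$
All prices are positive. We have $\pi(X_j)=0$ and hence $p(X_j)=1$ for every $j$.

Let $v_i(S)>2W$ for some agent $i$. We must show that $p(S)>1$. By (2), $w(S)\ge W$. If $w(S)\ge W+1$, then $Kw(S)+\pi(S)\ge KW+1$, and we are done.

Otherwise $S$ is balanced and $h(S)\neq0$. It suffices to show $\pi(S)>0$. Recall that $S$ contains exactly one anchor.

- If $h(S)=-1$, this anchor is $a_n$. Hence $\pi(S)=1+2|S\cap X_2|>0$.
- If $h(S)=1$, then $z^1\in S$ and $a_n\notin S$. By Lemma 6, $S=\{a_1\}\cup\operatorname{cl}(Q)$ for a local choice $Q$ for $1$ with $z^1\in Q$. Suppose that $S\cap X_2=\emptyset$. Then no conflict joins $Q$ to $P_2$, so $Q\cup P_2$ is a solution with assignment $u$ and $z=1$. This would satisfy $\varphi(u,Y)$. Hence $S$ meets $X_2$, and $\pi(S)=-1+2|S\cap X_2|>0$. ◁

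Claims 13 and 14 prove the theorem. ∎

**Remark 15.** The hardness does not depend on the conventions in Definition 7. The equilibrium of Claim 14 has positive prices and exhausts all budgets. Allowing unsold goods of price zero creates no new equilibria, because all values are positive and any agent would add such a good to her bundle.

Both the third agent and the binary encoding are needed, unless $\mathrm{NP}=\Sigma_2^p$. The pricing argument in the next proof is that of [2], and the hardness statements are known [1, 4].

**Proposition 16.** *CEEI-EXISTENCE is NP-complete for $n=2$. It is also NP-complete for unary values with $n$ part of the input.*

*Proof.* With identical valuations, a CEEI exists if and only if the goods can be split into $n$ bundles of equal value. Necessity is envy-freeness, and for sufficiency we take prices proportional to the values. Hardness thus follows from PARTITION and 3-PARTITION [10]. Lemma 9 gives containment in the unary case.

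For $n=2$, we show that a proportional allocation yields a CEEI, so that proportional allocations serve as certificates. If one agent values everything at zero, give all goods to the other at price zero. Otherwise normalize $v_1(G)=v_2(G)=1$. Take a Pareto optimal proportional allocation, with values $x,y\ge\frac12$ for the two agents.

Choose $\alpha,\beta\ge0$ with $\alpha+\beta=2$ and $\alpha(2x-1)=\beta(2y-1)$. Under $p=\alpha v_1+\beta v_2$, both bundles cost $1$. If $v_1(S)>x$, then Pareto optimality gives $v_2(S)>1-y$, and so $p(S)>\alpha x+\beta(1-y)=1$. The argument for agent 2 is symmetric. ∎

## 6 The Complexity of Maximin Shares with Binary Values

We begin with a transfer lemma that handles goods and chores together. Fix a choice system with owners that has at least one solution, and let $G,w,W$ be given by Lemma 6. For each agent $i$, let $h_i:G\to\mathbb Z$ satisfy $h_i(G)=0$. Define
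$$\mu_i:=\max_{P\text{ solution}}\ \min_j\,h_i(X_j(P)).$$
We say that agent $i$ *accepts* a bundle $X$ if $h_i(X)\ge\mu_i$. Since $h_i(G)=0$, we have $\mu_i\le0$, so every bundle with $h_i(X)\ge0$ is accepted.

A solution $P$ is *fair* if the bundles of $X(P)$ can be matched one-to-one to agents who accept them.

**Lemma 17 (Transfer Lemma).** *Let $H:=\max_i\sum_g|h_i(g)|$ and $M:=2H+1$. The following are equivalent.*

1. *Some solution is fair.*
2. *The goods instance $v_i=Mw+h_i$ has an MMS allocation.*
3. *The chores instance $c_i=Mw-h_i$ has an MMS allocation.*

*Proof.* All values and costs are positive. A balanced set has value at least $MW-H$. A set of weight below $W$ has value at most $MW-M+H<MW-H$.

Every partition that is not balanced contains a set of weight below $W$, and a balanced partition exists. Hence each share is attained by a balanced partition. By Lemma 6, the share of agent $i$ equals $MW+\mu_i\ge MW-H$.

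In an MMS allocation every bundle therefore has weight at least $W$, so all bundles are balanced. A balanced bundle meets the share of $i$ exactly when $i$ accepts it. This proves that 1 and 2 are equivalent.

For chores, a balanced set costs at most $MW+H$, and a set of weight above $W$ costs more. Every partition that is not balanced contains a set of weight above $W$. Thus the share of $i$ is $MW-\mu_i$, and MMS allocations are again balanced. A balanced bundle $X$ satisfies $c_i(X)\le MW-\mu_i$ exactly when $i$ accepts it. ∎

**Theorem 18.** *For every fixed $n\ge3$, MMS-EXISTENCE is $\Delta_2^p$-complete, for goods and for chores.*

The share of agent 1 will encode the largest element $r^*$ of $R$. In the only partitions that can be allocated, she is offered a value that encodes an element of $R_0$.

*Proof.* Containment follows from Lemma 10. For hardness, we reduce from EVEN-MAX with $C$ in binary.

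**Construction.** For $0\le r<C$, define two vectors of length $n-1$:
$$\sigma(r):=(r-C,\,0,\dots,0),\qquad \rho(r):=(r-C,\,-C,\dots,-C).$$
A *table* is a $3\times(n-1)$ integer matrix $T$. The following tables are *admissible*.

| Type | Row 1 | Row 2 | Row 3 |
|---|---|---|---|
| I, for $r\in R$ | $\sigma(r)$ | $\rho(0)$ | $\rho(0)$ |
| II | $\rho(0)$ | $\mathbf 0$ | $\rho(0)$ |
| III, for $r\in R_0$ | $\rho(r)$ | $\rho(0)$ | $\mathbf 0$ |

All entries lie in $[-C,0]$. We write them as $T_{k,j}=-C+\sum_b2^b\xi_{k,j,b}$ with bits $\xi_{k,j,b}$, where $0\le b\le\log_2C$. A nondeterministic circuit of polynomial size recognizes the admissible tables from these bits.

Apply Fact 4 and take the choice system of the resulting formula. The tables encoded by its solutions are exactly the admissible ones. The group of $\xi_{k,j,b}$ has owner $j$, and all other groups have owner $1$.

For $k\in\{1,2,3\}$, let $h_k$ be $2^b$ on each option $\xi_{k,j,b}^1$, let it be $-C$ on $a_1,\dots,a_{n-1}$, and let it be zero on all other goods except $a_n$. Choose $h_k(a_n)$ so that $h_k(G)=0$. Put $h_i:=h_3$ for $i>3$, and output the goods or chores instance of Lemma 17.

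If a solution $P$ encodes $T$, then $h_k(X_j(P))=T_{k,j}$ for all $j<n$. The remainder has a nonnegative value, so every agent accepts it.

**The shares.** Type II gives $\mu_2=0$. Type III with $r=0$ gives $\mu_i=0$ for all $i\ge3$. The minimum for agent 1 is $r-C$ in type I. It is $-C$ in the other two types, because $n-1\ge2$. Hence $\mu_1=r^*-C>-C$.

**Correctness.** In type I, agents 2 and 3 accept only the remainder. In type II, agents 1 and 3 accept only the remainder. Solutions of these types are not fair.

In type III, agent 2 accepts only the remainder, and agents $3,\dots,n$ accept every bundle. Apart from the remainder, agent 1 can accept only the first bundle, and she does so if and only if $r\ge r^*$. Thus a fair solution exists if and only if $r^*\in R_0$. Lemma 17 completes the proof. ∎

## 7 The Complexity of Maximin Shares with Unary Values

To keep the numbers small, we give every group its own bundle, which makes the load constant. Most of these bundles are acceptable to everybody. We compensate with a long chain of additional bundles, whose acceptability is controlled by one variable.

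**Theorem 19.** *With unary values and $n$ part of the input, MMS-EXISTENCE is $\Theta_2^p$-complete, for goods and for chores. This holds even if there are only two distinct valuations.*

*Proof.* Containment follows from Lemma 10. For hardness, we reduce from EVEN-MAX with $C$ in unary.

**Construction.** Take variables $z,s_0,\dots,s_{C-1}$. Consider a nondeterministic circuit that accepts if and only if exactly one variable $s_r$ is true, where $r\in R$ if $z=1$ and $r\in R_0$ if $z=0$. Apply Fact 4, and let $\gamma$ be the number of groups in the choice system of the resulting formula.

Put $L:=\gamma+2$, and add $L$ *flag groups* $\{z_k^0,z_k^1\}$ for $k\in[L]$. Writing $z_0:=z$, add the conflicts $\{z_{k-1}^b,z_k^{1-b}\}$ for $k\in[L]$ and $b\in\{0,1\}$. These force all flags to equal $z$ and impose no other restriction.

Let $n:=\gamma+L+1=2L-1$, and give every group a different owner. By the bounds in Fact 4, the maximum load is at most $6$. Hence the weights of Lemma 6 are polynomially bounded. We call a bundle whose index owns a flag group a *flag bundle*.

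There are $L-1$ agents of type $\mathrm A$ and $L$ agents of type $\mathrm B$. For all $r$ and all $k\in[L]$, set
$$h_{\mathrm A}(s_r^1):=r-C,\qquad h_{\mathrm A}(z_k^0):=-C,\qquad h_{\mathrm B}(z_k^1):=-1.$$
All other values are zero, except that the values of $a_n$ make both totals zero. Output the goods or chores instance of Lemma 17. Its numbers are polynomially bounded, so it can be written in unary in polynomial time.

**The shares.** Consider a solution in which $s_r$ is true. Its only negative bundle values are the following.

- For type $\mathrm A$, the bundle containing the chosen option $s_r^1$ has value $r-C$.
- If $z=0$, each flag bundle has value $-C$ for type $\mathrm A$.
- If $z=1$, each flag bundle has value $-1$ for type $\mathrm B$.

The solutions with $z=0$ and $r=0$ give $\mu_{\mathrm B}=0$. The minimum for type $\mathrm A$ is $r-C$ if $z=1$ and $-C$ if $z=0$. Hence $\mu_{\mathrm A}=r^*-C>-C$.

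**Correctness.** If $z=1$, the agents of type $\mathrm B$ reject all $L$ flag bundles. There are only $L-1$ other agents, so the solution is not fair.

If $z=0$, the $L$ agents of type $\mathrm B$ accept every bundle. The agents of type $\mathrm A$ reject the $L$ flag bundles. They reject one further bundle if $r<r^*$, and none otherwise. So the solution is fair if and only if $r\ge r^*$.

Thus a fair solution exists if and only if $r^*\in R_0$, and Lemma 17 completes the proof. ∎

The number of valuations cannot be reduced further. If all agents have the same valuation, their common optimal partition is an MMS allocation.

## 8 Conclusion

We determined the complexity of the existence problems for competitive equilibria from equal incomes and for maximin shares under additive valuations. All three hardness proofs use the same embedding of a choice system into the optimal partitions of one weight function.

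The two criteria end up in different classes because of how their inner problems depend on the solution sought. A maximin share is a number that can be computed before the allocation is chosen. An agent's demand depends on the prices, and this dependence carries a full alternation of quantifiers.

**Limitations.** Our reductions concern the exact criteria. The relative gaps are exponentially small in Theorems 11 and 18 and inverse polynomial in Theorem 19. They say nothing about constant-factor approximations of the maximin share or about the approximate equilibria of [5].

**Open questions.** Is there a constant $\varepsilon>0$ for which it is NP-hard to distinguish instances with an MMS allocation from instances in which every allocation leaves some agent below $1-\varepsilon$ times her share? Is CEEI-EXISTENCE solvable in polynomial time for three agents with unary values? Finally, does Theorem 11 extend to the generic, almost equal budgets studied in [2]?
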